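\documentclass[12pt,twoside]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm,amssymb}
\newcommand{\RR}{\mathbb R}

\newtheorem{theo}{Theorem}
\newtheorem{pr}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[theo]{Remark}

\begin{document}
\title{A maximum principle for the one-dimensional quasilinear Smoluchowski-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cie\'slak and Lauren\c cot proved that the solutions to the one-dimensional quasilinear Smoluchowski-Poisson system are global and bounded when the diffusion coefficient $a$ is not integrable at infinity and not too singular at zero. We give a short proof of this theorem, which consists in applying the second derivative test to one explicit function of the density and of the gradient of the potential. It needs no change of variables, Liapunov functional, or functional inequality. It also gives explicit bounds and removes the restriction on $a$ at zero. The same is done for the companion blow-up theorem, whose proof is shortened and extended to every $a$ which is integrable at infinity.
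\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction.}\label{intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We consider the quasilinear Smoluchowski-Poisson (SP) system on an interval,
\begin{eqnarray}
\label{sp1}
\partial_t u &=& \partial_x \left( a(u)\, \partial_x u - u\, \partial_x v \right) \;\;\mbox{in}\;\;(0,T)\times (0,1),\\
\label{sp2}
0&=& \partial_{x}^2 v + u - M \;\;\mbox{in}\;\;(0,T)\times (0,1),\\
\label{sp3}
a(u)\,\partial_x u &=& \partial_x v \;=\; 0\;\;\mbox{on} \;\; (0,T)\times\{0,1\},\\
\label{sp4}
u(0)&=& u_0 \;\;\mbox{in} \;\;(0,1),\qquad \langle v(t) \rangle = 0\;\;\mbox{for}\;\; t\in (0,T).
\end{eqnarray}
Here $a\in C^1((0,\infty))$ is positive, $\langle f\rangle:=\int_0^1 f\,dx$, and $M:=\langle u_0\rangle>0$. The unknown $u$ is a density of cells \cite{KS70} or of gravitating particles \cite{Ch03}, which diffuse while being attracted by the potential $v$ they create. The basic question is whether diffusion is strong enough to keep $u$ bounded. For $a(r)=(1+r)^{-p}$, Cie\'slak and Winkler \cite{CW08} obtained global existence if $p<1$ and solutions blowing up in finite time if $p>1$. By analogy with higher dimensions one would expect a critical mass when $p=1$. The main theorem of Cie\'slak and Lauren\c cot \cite[Section~4]{CL10} shows that there is none. It asserts that solutions with positive continuous initial data are global and bounded if $a\notin L^1(1,\infty)$ and if, for every $\varepsilon>0$, there is $\kappa_\varepsilon>0$ such that
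\begin{equation}\label{old}
a(r)\le \varepsilon\, r a(r)+\frac{\kappa_\varepsilon}{r}\,,\qquad r\in(0,1)\,.
\end{equation}
It also asserts that $u$ has a positive lower bound independent of time if, in addition, $a\notin L^1(0,1)$.

The proof in \cite{CL10} takes the derivative of the inverse of the cumulative distribution of $u$ as a new unknown. It then finds a Liapunov functional for the transformed equation, shows that this functional controls an $H^1$-norm, and ends with the Sobolev embedding. By the same method, global existence is obtained in \cite{CL11} without \eqref{old}, boundedness being left open in that generality. Related functionals, written in the original variables, were introduced by Cie\'slak and Fujie \cite{CF17,CF18} for the parabolic-elliptic and fully parabolic Keller-Segel systems. Combined with the usual free energy, they give boundedness for those systems \cite{BCFS19}. More recently, Cao and Fuest \cite{CaFu26} treated a family of critical systems with nonlinear sensitivity by means of an $\varepsilon$-regularity criterion, which rests on $L^p$-estimates and a Moser iteration.

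The purpose of this paper is to show that no integral estimate is needed for the theorem of \cite{CL10}. We look at the function
\begin{equation}\label{P}
P:=G(u)+\frac12\, |\partial_x v|^2\,,\qquad G(r):=\int_M^r \frac{s-M}{s}\ a(s)\, ds\,.
\end{equation}
Its derivatives are computed in Section~\ref{aux}, and they show that $P$ obeys the maximum principle wherever $u\ne M$. Where $u=M$, we have $P\le M^2/2$ anyway. After recalling the local theory in Section~\ref{wp}, we deduce in Section~\ref{glex} that
\[
G(u)\le \|G(u_0)\|_\infty+\frac{M^2}{2}\,.
\]
Global existence, the upper bound, and the lower bound can all be read off from this inequality, and \eqref{old} plays no role. The argument also applies to nonlinear sensitivities and removes a monotonicity assumption from \cite{CaFu26}. In Section~\ref{ftbu} we shorten the virial argument of \cite[Section~5]{CL10} and obtain finite time blow-up for every mass and every $a\in L^1(1,\infty)$. The only result quoted in the proofs of the two theorems is local well-posedness for regular diffusion coefficients \cite{CW08}.

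The ideas behind \eqref{P} are classical. The use of the cumulative distribution of $u$ goes back at least to \cite{JL92}. Here it amounts to saying that $w=-\partial_x v$ solves
\begin{equation}\label{weq}
\partial_t w=a(M+\partial_x w)\, \partial_x^2 w+(M+\partial_x w)\, w\,.
\end{equation}
A bound on $u$ is thus a gradient bound for \eqref{weq}, and $a\notin L^1(1,\infty)$ is the corresponding Bernstein-Nagumo condition (see, e.g., \cite{Te07} for this condition). The function $P$ is a first integral of the stationary version of \eqref{weq}, and applying the maximum principle to such a quantity is the $P$-function method of Payne, Philippin, and others \cite{Sp81}. The closest instance known to us is due to Philippin and Vernier Piro \cite{PV99} and covers equations of the form $\partial_t w=g(|\partial_x w|^2)\,\partial_x^2 w+f(w)$. Pointwise combinations of $u$ and $|\nabla v|^2$ are also used for chemotaxis systems with logistic damping (see, e.g., \cite{Ji26}). What seems to be new is the function \eqref{P} and its application to the SP system.

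%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An auxiliary function. Two identities.}\label{aux}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A solution $(u,v)$ to \eqref{sp1}-\eqref{sp4} on $[0,T)$ is called classical if $u$ and $v$ belong to $C([0,T)\times[0,1])\cap C^{1,2}((0,T)\times[0,1])$, and positive if $u>0$ in $[0,T)\times[0,1]$. Given a positive classical solution, we put
\[
U(t,x):=\int_0^x u(t,z)\,dz\,,\qquad w:=U-Mx\,,\qquad J:=a(u)\,\partial_x u+u\,w\,.
\]
By \eqref{sp2} and \eqref{sp3}, we have $w=-\partial_x v$ and $U(t,1)=M$. Thus both $U$ and $Mx$ take their values in $[0,M]$, and
\begin{equation}\label{wb}
|w|\le M\,.
\end{equation}
Equation \eqref{sp1}, its integral over $(0,x)$, and the boundary conditions give
\begin{equation}\label{sys}
\partial_t u=\partial_x J\,,\qquad \partial_t w=\partial_t U=J\,,\qquad J=w=0\;\;\mbox{for}\;\; x\in\{0,1\}\,.
\end{equation}
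Let $\theta(r):=(r-M)/r$, so that $G'=\theta a$ and $G\ge G(M)=0$. Since $\partial_x w=u-M=\theta(u)\,u$, the chain rule applied to $P=G(u)+w^2/2$ yields
\begin{eqnarray}
\label{Px}
\partial_x P &=& \theta(u)\, J\,,\\
\label{Pt}
\partial_t P &=& a(u)\,\theta(u)\,\partial_x J+w\,J\,.
\end{eqnarray}
Both $\theta(u)$ and $J$ are $C^1$ with respect to $x\in[0,1]$ for $t>0$. Hence $P$ is $C^2$ with respect to $x$, and $\partial_x^2P=\theta(u)\,\partial_x J$ wherever $J=0$. Comparing with \eqref{Pt}, we obtain the following.

\begin{pr}\label{key}
At each point of $(0,T)\times[0,1]$ where $J=0$, we have
\[
\partial_x P=0\qquad\mbox{and}\qquad \partial_t P=a(u)\,\partial_x^2P\,.
\]
\end{pr}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Well-posedness.}\label{wp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section only serves to define the solution under study. We start from \cite[Theorem~1.3]{CW08}, in the form in which it is quoted in \cite{CL10}.

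\begin{pr}\label{local1}
Let $a\in C^1([0,\infty))$ be positive and let $u_0\in C([0,1])$ be nonnegative with $\langle u_0\rangle=M>0$. Then \eqref{sp1}-\eqref{sp4} has a unique maximal classical solution with $u\ge0$, defined on an interval $[0,T_{max})$. If $T_{max}<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\to T_{max}$.
\end{pr}

This was extended in \cite[Section~3]{CL10} to coefficients which may be singular or degenerate at zero. We include a proof for completeness.

\begin{pr}\label{local2}
Let $a\in C^1((0,\infty))$ be positive and let $u_0\in C([0,1])$ satisfy $u_0\ge m_0>0$ and $\langle u_0\rangle=M$. Then \eqref{sp1}-\eqref{sp4} has a unique maximal positive classical solution, defined on an interval $[0,T_{max})$, and
\begin{equation}\label{low}
u(t,x)\ge m_0\,e^{-Mt}\,,\qquad (t,x)\in[0,T_{max})\times[0,1]\,.
\end{equation}
If $T_{max}<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\to T_{max}$.
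\end{pr}

\noindent{\bf Proof.} We first check that \eqref{low} holds for any solution starting from $u_0$, in the setting of either proposition. Let $\varepsilon>0$ and let $\tau>0$ be smaller than the existence time. If $e^{Mt}u+\varepsilon t$ attained its minimum over $[0,\tau]\times[0,1]$ at a positive time, we would have $\partial_x u=0$ and $\partial_x^2u\ge0$ at that point, including when $x\in\{0,1\}$ by \eqref{sp3}. This would give
\[
-\varepsilon\ge\partial_t\left(e^{Mt}u\right)=e^{Mt}\left(a(u)\,\partial_x^2u+u^2\right)\ge0\,.
\]
The minimum is therefore attained at $t=0$, and \eqref{low} follows as $\varepsilon\to0$.

Now, given $T>0$, pick a positive function $a_T\in C^1([0,\infty))$ which coincides with $a$ on $[m_0e^{-MT},\infty)$. By \eqref{low}, the problems with coefficients $a$ and $a_T$ have the same solutions on every interval $[0,\tau)$ with $\tau\le T$. Existence and uniqueness thus follow from Proposition~\ref{local1}, and so does the last assertion upon choosing $T>T_{max}$. \qed

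%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global existence.}\label{glex}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The next statement contains both global existence theorems of \cite[Section~4]{CL10}, the one for $a(r)=1/r$ and the general one.

\begin{theo}\label{main}
Let $a\in C^1((0,\infty))$ and $u_0\in C([0,1])$ be positive functions, let $M=\langle u_0\rangle$, and let $(u,v)$ be the solution to \eqref{sp1}-\eqref{sp4} given by Proposition~\ref{local2}. Then
\begin{equation}\label{bound}
G(u)\le K:=\|G(u_0)\|_\infty+\frac{M^2}{2}\;\;\mbox{ and }\;\; |v|\le M \;\;\mbox{ in }\;\;[0,T_{max})\times[0,1]\,.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] If $a\notin L^1(1,\infty)$, then $T_{max}=\infty$, and $u$ and $v$ are bounded in $[0,\infty)\times[0,1]$.
\item[(ii)] If $\int_0^1 a(s)\,ds/s=\infty$, and in particular if $a\notin L^1(0,1)$, then there is $\mu>0$ such that $u\ge\mu$ in $[0,T_{max})\times[0,1]$.
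\end{itemize}
\end{theo}

For instance, if $a(r)=1/r$, then $G(r)=\log(r/M)+M/r-1$ and \eqref{bound} gives $u\le Me^{K+1}$. Note also that (ii) applies to $a(r)=(1+r)^{-p}$, although this function is integrable on $(0,1)$.

\medskip

\noindent{\bf Proof of Theorem~\ref{main}.} Fix $T\in(0,T_{max})$ and $\varepsilon>0$, and let $(t_0,x_0)$ be a point where $P-\varepsilon t$ attains its maximum over $[0,T]\times[0,1]$. We claim that
\begin{equation}\label{alt}
t_0=0\qquad\mbox{or}\qquad u(t_0,x_0)=M\,.
\end{equation}
Suppose not. Then $J(t_0,x_0)=0$. Indeed, this is the boundary condition if $x_0\in\{0,1\}$, and otherwise it follows from \eqref{Px}, because $\partial_xP=0$ and $\theta(u)\neq0$ at $(t_0,x_0)$. So Proposition~\ref{key} applies. In particular $\partial_xP(t_0,x_0)=0$ even if $x_0$ is an endpoint, and maximality forces $\partial_x^2P(t_0,x_0)\le0$ by Taylor's formula. As $t_0>0$, we reach the contradiction
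\[
\varepsilon\le\partial_tP=a(u)\,\partial_x^2P\le0\qquad\mbox{at}\;\;(t_0,x_0)\,.
\]

In both cases of \eqref{alt} we have $G(u(t_0,x_0))\le\|G(u_0)\|_\infty$, whence $P(t_0,x_0)\le K$ by \eqref{wb}. Therefore $G(u)\le P\le K+\varepsilon T$ in $[0,T]\times[0,1]$. Letting $\varepsilon\to0$ and then $T\to T_{max}$ gives the first bound in \eqref{bound}. The second one holds because $v(t)$ has mean zero and $|\partial_xv|\le M$.

Finally, by the definition of $G$,
\begin{eqnarray*}
G(r)&\ge&\frac12\int_{2M}^r a(s)\,ds\qquad\mbox{for}\;\; r\ge2M\,,\\
G(r)&\ge&\frac M2\int_r^{M/2}\frac{a(s)}{s}\,ds\qquad\mbox{for}\;\; 0<r\le\frac M2\,.
\end{eqnarray*}
In case (i), $G(r)\to\infty$ as $r\to\infty$. Thus $u$ is bounded by \eqref{bound}, and $T_{max}=\infty$ by Proposition~\ref{local2}. In case (ii), $G(r)\to\infty$ as $r\to0$, and \eqref{bound} keeps $u$ away from zero. \qed

\begin{Rem}
If $a\in C^1([0,\infty))$ is positive, assertion (i) extends to nonnegative initial data $u_0\not\equiv0$. Indeed, $u$ is positive on $[0,1]$ for $t>0$ by the strong maximum principle and Hopf's lemma, so that, as in \cite{CL10}, one may start from a positive time.
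\end{Rem}

\begin{Rem}
Replace $u\,\partial_xv$ in \eqref{sp1} by $S(u)\,\partial_xv$, where $S\in C^1((0,\infty))$ is positive, and set
\[
J:=a(u)\,\partial_xu+S(u)\,w\,,\qquad \theta(r):=\frac{r-M}{S(r)}\,,\qquad G(r):=\int_M^r\theta(s)\,a(s)\,ds\,.
\]
Then \eqref{wb}-\eqref{Pt} are unchanged and $\theta$ still vanishes only at $M$. The proof of \eqref{bound} thus applies as it stands to any positive classical solution.

Cao and Fuest \cite{CaFu26} study the case $a(r)=(1+r)^{\gamma-1}$, $S(r)=r(1+r)^\gamma$, with nonnegative initial data $u_0\not\equiv0$ in $W^{1,q}(0,1)$, $q>1$. When $v$ solves \eqref{sp2}, they prove global boundedness for $\gamma\le-1$ and for $\gamma>0$, as well as for all $\gamma\in\RR$ if $u_0$ is monotone. By \cite[Lemma~2.1]{CaFu26}, their solutions are smooth and positive for $t>0$ and can be continued as long as $u$ stays bounded. Here $G'(r)=(r-M)/(r(1+r))$, so that $G(r)\to\infty$ as $r\to\infty$. Applying \eqref{bound} from a positive time, we conclude that these solutions are global and bounded for all $\gamma\in\RR$, whether or not $u_0$ is monotone. The identities \eqref{Px}-\eqref{Pt} rely on \eqref{sp2}, and we make no claim about the other equations for $v$ considered in \cite{BCFS19,CaFu26,CF17,CF18}.
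\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finite time blow-up.}\label{ftbu}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We finally show that the assumption in Theorem~\ref{main}~(i) is necessary. For $a\in L^1(1,\infty)$ we put
\[
A(r):=-\int_r^\infty a(s)\,ds<0\,,\qquad r>0\,.
\]
Blow-up is proved in \cite[Section~5]{CL10} when $r|A(r)|$ has a concave majorant $B$ such that $B(r)/r\to0$ as $r\to\infty$, and in \cite{CL11} for some coefficients with a stronger, algebraic, singularity at zero. We use the virial method of \cite{CL10}, which is based on $\int_0^1U^q\,dx$, with two changes. An affine majorant replaces $B$ and the Jensen inequalities that go with it. Also, only half of the mass is concentrated. The other half keeps $u$ away from zero, which makes the behaviour of $a$ at zero irrelevant.

\begin{theo}\label{blowup}
Let $a\in C^1((0,\infty))$ be positive with $a\in L^1(1,\infty)$, and let $M>0$. For every sufficiently large integer $n$, the solution to \eqref{sp1}-\eqref{sp4} starting from
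\[
u_0(x):=\frac M2\left(1+n\,x^{n-1}\right)\,,\qquad x\in[0,1]\,,
\]
blows up at a time $T_{max}\le1$.
\end{theo}

\noindent{\bf Proof of Theorem~\ref{blowup}.} Set $m:=M/2$ and note that $u_0\ge m$ and $\langle u_0\rangle=M$. Suppose that $T_{max}>1$. By \eqref{low}, $u\ge me^{-M}$ for $t\in[0,1]$. Choose $R>0$ such that $|A(R)|\le m^2/24$. Since $|A|$ is decreasing, distinguishing the cases $u\ge R$ and $u<R$ gives
\begin{equation}\label{aff}
u\,|A(u)|\le\frac{m^2}{24}\,u+C\;\;\mbox{ in }\;\;[0,1]\times[0,1]\,,\qquad C:=R\,\left|A\left(me^{-M}\right)\right|\,,
\end{equation}
and $C$ does not depend on $n$. Let
\[
Z:=\max\{U-m,0\}\,,\qquad L(t):=\frac13\int_0^1Z(t,x)^3\,dx\,.
\]
Then $Z(t,0)=0$, $Z(t,1)=m$, and $\partial_x(Z^k)=kZ^{k-1}u$ for $k\ge2$. By \eqref{sys}, $\partial_tU=\partial_xA(u)+uw$ and $w$ vanishes at both endpoints. Integrating by parts, and then using $A<0$, \eqref{aff}, and H\"older's inequality, we find for $t\in(0,1]$
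\begin{eqnarray*}
\frac{dL}{dt}&=&\int_0^1Z^2\,\partial_xA(u)\,dx+\frac13\int_0^1 w\,\partial_x(Z^3)\,dx\\
&=&m^2A(u(t,1))+2\int_0^1Z\,u\,|A(u)|\,dx-\frac13\int_0^1Z^3\,(u-M)\,dx\\
&\le&\frac{m^4}{24}+2C\,(3L)^{1/3}-\frac{m^4}{12}+ML\,.
\end{eqnarray*}
Fix $\delta\in(0,m^4/48)$, independent of $n$, such that $2C(3\delta)^{1/3}+M\delta\le m^4/48$. Then $dL/dt\le-m^4/48$ whenever $L\le\delta$. Now $U(0,x)=m(x+x^n)$, so that $Z(0,x)\le mx^n$ and $L(0)\le m^3/(9n+3)<\delta$ for $n$ large enough. For such $n$, the function $L$ stays below $\delta$ on $[0,1]$ and $L(1)\le\delta-m^4/48<0$, which is impossible. Hence $T_{max}\le1$, and $\|u(t)\|_\infty\to\infty$ as $t\to T_{max}$ by Proposition~\ref{local2}. \qed

\medskip

Theorems~\ref{main} and~\ref{blowup} together cover every positive $a\in C^1((0,\infty))$. If $a\notin L^1(1,\infty)$, all positive solutions are global and bounded. If $a\in L^1(1,\infty)$, there are solutions of any prescribed mass which blow up in finite time.

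\begin{thebibliography}{99}

\bibitem{BCFS19}
B.~Bieganowski, T.~Cie\'slak, K.~Fujie, and T.~Senba, \textit{Boundedness of solutions to the critical fully parabolic quasilinear one-dimensional Keller-Segel system}, Math. Nachr. \textbf{292} (2019), 724--732; arXiv:1712.07876.

\bibitem{CaFu26}
X.~Cao and M.~Fuest, \textit{Absence of critical mass phenomena in one-dimensional critical quasilinear Keller-Segel systems}, arXiv:2606.18006 (2026).

\bibitem{Ch03}
P.-H.~Chavanis, \textit{Generalized thermodynamics and Fokker-Planck equations. Applications to stellar dynamics and two-dimensional turbulence}, Phys. Rev. E \textbf{68} (2003), 036108.

\bibitem{CF17}
T.~Cie\'slak and K.~Fujie, \textit{Global existence in the 1D quasilinear parabolic-elliptic chemotaxis system with critical nonlinearity}, arXiv:1705.08541 (2017).

\bibitem{CF18}
T.~Cie\'slak and K.~Fujie, \textit{No critical nonlinear diffusion in 1D quasilinear fully parabolic chemotaxis system}, Proc. Amer. Math. Soc. \textbf{146} (2018), 2529--2540; arXiv:1705.10203.

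\bibitem{CL10}
T.~Cie\'slak and Ph.~Lauren\c{c}ot, \textit{Looking for critical nonlinearity in the one-dimensional quasilinear Smoluchowski-Poisson system}, Discrete Contin. Dyn. Syst. \textbf{26} (2010), 417--430; arXiv:0902.3378.

\bibitem{CL11}
T.~Cie\'slak and Ph.~Lauren\c{c}ot, \textit{Global existence vs. blowup for the one dimensional quasilinear Smoluchowski-Poisson system}, arXiv:1002.1279 (2010).

\bibitem{CW08}
T.~Cie\'slak and M.~Winkler, \textit{Finite-time blow-up in a quasilinear system of chemotaxis}, Nonlinearity \textbf{21} (2008), 1057--1076.

\bibitem{JL92}
W.~J\"{a}ger and S.~Luckhaus, \textit{On explosions of solutions to a system of partial differential equations modelling chemotaxis}, Trans. Amer. Math. Soc. \textbf{329} (1992), 819--824.

\bibitem{Ji26}
J.~Jiang, \textit{An explicit logistic damping criterion for boundedness in a fully parabolic Keller-Segel system}, arXiv:2608.03869 (2026).

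\bibitem{KS70}
E.F.~Keller and L.A.~Segel, \textit{Initiation of slime mold aggregation viewed as an instability}, J. Theoret. Biol. \textbf{26} (1970), 399--415.

\bibitem{PV99}
G.A.~Philippin and S.~Vernier Piro, \textit{Explicit exponential decay bounds in quasilinear parabolic problems}, J. Inequal. Appl. \textbf{3} (1999), 1--23.

\bibitem{Sp81}
R.P.~Sperb, \textit{Maximum Principles and Their Applications}, Academic Press, New York, 1981.

\bibitem{Te07}
A.S.~Tersenov, \textit{Sufficient conditions for nonexistence of gradient blow-up for nonlinear parabolic equations}, Electron. J. Differential Equations \textbf{2007} (2007), No.~57, 1--12.

\end{thebibliography}
\end{document}
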